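\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Purely inseparably unirational K3 surfaces]
{Purely inseparably unirational K3 surfaces\\ of every Artin invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study K3 surfaces which admit a purely inseparable covering by $\bbP^2$.
For a set of characteristics of positive density, we prove that such surfaces
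exist for each of the ten Artin invariants. For all Artin invariants other than
$7$ and $10$, we obtain Zariski surfaces in infinitely many characteristics.
We also show that the K3 surface of Artin invariant $1$ is a Zariski surface
unless the characteristic is a square modulo $840$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p$; we assume
$p\geq 5$ in all our results. In \cite{KS2}, Katsura and Sch\"utt proved that a
K3 surface with 9 cusps is triply covered by an abelian surface, and that it has
Artin invariant $\sigma\leq 2$ if it is supersingular. Coverings of this kind are
the key to their theorem that supersingular Kummer surfaces are Zariski surfaces
for $p\not\equiv 1$ mod $12$ \cite{KS1}. Here a surface $X$ is
\emph{purely inseparably unirational} if there is a dominant purely inseparable
map $\bbP^2\dashrightarrow X$, and \emph{Zariski} if the map can be chosen of
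degree $p$. The problem behind this work \cite[Question 1.2]{KS1} is how far such
parametrizations extend into the supersingular locus, where $\sigma$ ranges from
$1$ to $10$.

In characteristics $2$ and $3$, quasi-elliptic fibrations supply many examples
\cite{RS}. For $p\geq5$, the examples that we know of in the literature stop at
$\sigma=3$; this value is reached for $p=5$ in \cite{PS} and for $p\equiv 3,5$
mod $7$ in \cite{KS1}. Liedtke \cite{Liedtke} proposed to connect all
supersingular K3 surfaces by purely inseparable maps, but the multisections needed
for this do not exist in general \cite{BL2}. Very recently Zou \cite{Zou} proved
unirationality for $\sigma\leq 9$, and for $\sigma=10$ in the presence of an
elliptic fibration with supersingular generic fibre. His theorems do not provide
purely inseparable maps from $\bbP^2$. Our main result shows that such maps
occur in every stratum:

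\begin{theorem}\label{thm1}
Assume that $p$ is a primitive root modulo each of $9,11,17,19$. Then for every
$\sigma\in\{1,\dots,10\}$ there is a purely inseparably unirational K3 surface of
Artin invariant $\sigma$ over $k$. For every even $\sigma$, there are infinitely
many.
\end{theorem}

These primes $p=29,41,\dots$ have density $1/45$. The proof has two ingredients,
each valid for many more primes. The first is explicit. Let $D_8$ denote the
Dickson polynomial defined by $D_8(s+s^{-1})=s^8+s^{-8}$.

\begin{theorem}\label{thm2}
Each equation in the following table defines an elliptic K3 surface. Under
condition {\rm (U)}, it is purely inseparably unirational of Artin invariant
$\sigma$. Under the stronger condition {\rm (Z)}, it is a Zariski surface.
\end{theorem}

{\footnotesize
$$
\begin{array}{|c|c|l|l|l|}
\hline
 & \sigma & \text{equation} & \text{(U)} & \text{(Z)}\\
\hline\hline
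X_9 & 3 & y^2=x^3+t^5x-t^3 & p \text{ primitive root mod } 9 & p\equiv 2,5 \bmod 9\\
X_{32} & 4 & y^2=(t-2)(x^3-3x+D_8(t)) & p\equiv\pm3 \bmod 8 & p\equiv 3,5,11,13 \bmod 32\\
X_{11} & 5 & y^2=x^3+t^7x-t^5 & p \text{ primitive root mod } 11 & p\equiv 2,6 \bmod 11\\
X_{13} & 6 & y^2=x^3+t^5x-t & p \text{ primitive root mod } 13 & p\equiv 2,7 \bmod 13\\
X_{17} & 8 & y^2-ty=x^3+t^7x & p \text{ primitive root mod } 17 & p\equiv 3,6 \bmod 17\\
X_{19} & 9 & y^2=x^3+t^7x-t & p \text{ primitive root mod } 19 & p\equiv 2,10 \bmod 19\\
\hline
\end{array}
$$
}

The second ingredient changes the Artin invariant. Call two surfaces
\emph{inseparably equivalent} if their function fields have $k$-isomorphic perfect
closures. A surface is purely inseparably unirational exactly when it is
inseparably equivalent to $\bbP^2$. Following Jang \cite{Jang}, each Artin stratum
contains a distinguished member, the \emph{special} K3 surface (see Section
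\ref{s:lattice}).

\begin{theorem}\label{thm3}
Let $p\equiv-1$ {\rm mod} $3$ and $\sigma\in\{3,5,7,9\}$. Let $X$ be a special K3
surface of Artin invariant $\sigma$ or $\sigma+1$. Then $X$ has an elliptic
fibration whose Jacobian $J$ has j-invariant zero and Artin invariant $\sigma$.
Moreover, $X$ is inseparably equivalent to $J$ and to infinitely many K3 surfaces
of Artin invariant $\sigma+1$.
\end{theorem}

We conclude the paper by returning to Kummer surfaces. The K3 surface with
$\sigma=1$ is shown to be Zariski in \cite{KS1} for $p\not\equiv1$ mod $12$ and for
$p=13$. We reduce the density of the remaining primes from $1/4$ to $1/32$; the
first one left is $p=1009$.

\begin{theorem}\label{thm4}
If $p$ is not a square modulo $840$, then the supersingular K3 surface of Artin
invariant $1$ is a Zariski surface, and every supersingular Kummer surface is
purely inseparably unirational.
\end{theorem}

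Our basic device, applying Frobenius to one factor in a quotient of a product of
curves, is taken from \cite[\S4]{KS1}, where it is used for cyclic groups acting on
hyperelliptic curves. The point here is to find suitable product structures on K3
surfaces of large Artin invariant; they involve non-hyperelliptic curves or
non-abelian groups. Apart from $X_{32}$, the surfaces in the table are familiar
for their non-symplectic automorphisms \cite{Kondo}, and their Artin invariants
can be found by known methods \cite{Shioda2}, \cite{Jang}. The use of
supersingular generic fibres to obtain purely inseparable maps appears in
\cite{Zou}.

\begin{remark}
We do not settle the main open problem of the subject, the unirationality of the
general K3 surface of Artin invariant $10$. Nor do we decide whether there are
Zariski K3 surfaces with $\sigma=7$ or $10$ for $p\geq 5$; in these two cases our
best parametrizations have degree $p^3$.
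\end{remark}

\section{Lattice theory and periods}\label{s:lattice}

A unirational K3 surface is supersingular \cite{Shioda1}. Let $X$ be a
supersingular K3 surface of Artin invariant $\sigma$ and $N=\NS(X)$. The
discriminant group $A=N^\vee/N\cong\bbF_p^{\,2\sigma}$ carries the non-degenerate
form
\[
\langle x,y\rangle = p\,(x.y) \bmod p.
\]
We will use the following facts.
\begin{enumerate}
\item[(a)] Up to isometry, $N$ is the only even lattice of signature $(1,21)$ with
discriminant group $\bbF_p^{\,2\sigma}$ \cite{RS}, and
$\mathrm{O}(N)\to\mathrm{O}(A)$ is surjective \cite[Thm.~1.14.2]{Nikulin}.
\item[(b)] If $N$ has a sublattice of rank $r$ and discriminant prime to $p$, then
$2\sigma\leq 22-r$, because the form on $N/pN$ has rank $22-2\sigma$.
\item[(c)] Let $W=W(k)$ and let $\varphi=\id\otimes\mathrm{Frob}$ act on
$A\otimes k$. The \emph{period}
\[
K=K(X)=\HH^2_{\cris}(X/W)/(N\otimes W)\subset A\otimes k
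\]
is totally isotropic. There is a vector $e_0$, unique up to scalars, such that the
vectors $e_i=\varphi^i(e_0)$ give bases $e_0,\dots,e_{\sigma-1}$ of $K$ and
$e_0,\dots,e_{2\sigma-1}$ of $A\otimes k$. As a representation of
$\mathrm{Aut}(X)$, the line $\HH^0(X,\Omega^2_X)$ is a subquotient of $A\otimes k$
(\cite[\S3]{Ogus1}, \cite[\S2]{Nygaard}).
\item[(d)] An isometry of $N$ which fixes an ample class and preserves $K$ comes
from a unique automorphism of $X$ (crystalline Torelli theorem \cite{Ogus2}).
\end{enumerate}

We call $X$ \emph{special} if $e_0$ can be scaled so that $e_{2\sigma}=e_0$ and,
with indices modulo $2\sigma$,
\begin{equation}\label{eq:special}
\langle e_i,e_j\rangle=
\begin{cases}1&\text{if } j=i+\sigma,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
There is exactly one special surface for each $\sigma$ \cite{Jang}. The next
lemma is due to Nygaard and Jang; we include the short proof.

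\begin{lemma}\label{lem:special}
Assume that an automorphism of $X$ acts on $\HH^0(X,\Omega_X^2)$ by a primitive
$n$-th root of unity. Then $n\mid p^\sigma+1$. If $p$ has order $2\sigma$ modulo
$n$, then $X$ is special.
\end{lemma}

\begin{proof}
By (c), $e_0$ is an eigenvector, say with eigenvalue $\lambda$, and $e_i$ has
eigenvalue $\lambda^{p^i}$. One of these is a primitive $n$-th root of unity, hence
so is $\lambda$. The span of $e_0,\dots,e_\sigma$ is too large to be totally
isotropic, while $K$ and $\varphi(K)$ are totally isotropic. Therefore
$\beta=\langle e_0,e_\sigma\rangle\neq0$, which gives $\lambda^{1+p^\sigma}=1$.

If $p$ has order $2\sigma$, then $e_0,\dots,e_{2\sigma-1}$ have distinct
eigenvalues. Thus $\langle e_i,e_j\rangle=0$ unless $j\equiv i+\sigma$, and
$e_{2\sigma}\in k e_0$. Scale $e_0$ so that $e_{2\sigma}=e_0$. Then
$\beta\in\bbF_{p^\sigma}$ is a norm from $\bbF_{p^{2\sigma}}$, so a further scaling
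achieves $\beta=1$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{s:pf2}

We use freely the standard theory of elliptic surfaces \cite{SS}. Each equation in
the table has a short Weierstrass form $y^2=x^3+a_4x+a_6$ with $\deg a_4\leq8$ and
$\deg a_6\leq12$. Viewing $a_4,a_6$ as forms of degrees $8$ and $12$, one sees that
there is no point of $\bbP^1$ where they vanish to orders at least $4$ and $6$.
Hence all six surfaces are K3.

Note also that $X$ is Zariski if there is a purely inseparable map
$X\dashrightarrow\bbP^2$ of degree $p$. Indeed, $k(X)$ then has index $p$ in the
rational function field $k(\bbP^2)^{1/p}$.

\subsection{Cyclic coverings}

Let $u\geq2$, let $n$ be prime to $p$, and put $g(x)=x/(1-x)^{u+1}$.

\begin{lemma}\label{lem:rational}
The surface $z^n=g(x)/g(y)$ is rational.
\end{lemma}

\begin{proof}
Put $r=x/y$ and $s=(1-x)/(1-y)$. Then $y=(1-s)/(r-s)$, so $k(x,y)=k(r,s)$. The
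equation reads $r=z^ns^{u+1}$, and the function field is $k(s,z)$.
\end{proof}

\begin{proposition}\label{prop:cyclic}
Let $q$ be a power of $p$ with $q\equiv u$ or $qu\equiv1$ {\rm mod} $n$. Then the
surface
\[
S(n,u):\quad z^n=b^{u+1}-ab^u-a^u
\]
admits a purely inseparable rational map of degree $q$ onto $\bbP^2$.
\end{proposition}

\begin{proof}
Introduce the functions
\[
x=1-\frac{a^u}{b^u(b-a)},\qquad y=1-\frac ab.
\]
They generate $k(a,b)$, since $b-a=(1-y)^u/(1-x)$ and $b=(b-a)/y$. In these
coordinates the variables separate:
\[
\frac{g(x)}{g(y)^u}=\frac{x\,(b-a)^{u+1}}{y^u}=x\,(b-a)\,b^u=z^n.
\]
If $q=u+jn$, put $z'=z/g(y)^j$. Since $g\in\bbF_p(x)$, we have
$z'^{\,n}=g(x)/g(y^q)$, so $k(x,y^q,z')$ is rational by Lemma \ref{lem:rational}.
If $qu=1+jn$, put $z'=z^qg(y)^j$. Then $z'^{\,n}=g(x^q)/g(y)$, so $k(x^q,y,z')$ is
rational. In both cases the subfield contains $x^q,y^q,z^q$, so $k(x,y,z)$ is
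purely inseparable over it. Comparing degrees over $k(x,y^q)$, resp.\ $k(x^q,y)$,
shows that the index is $q$.
\end{proof}

For $u=2$, put $\xi=b-a$ and $\eta=(\xi-1)b+\xi$. Then
$z^n=(\xi-1)b^2+2\xi b-\xi^2$, and completing the square shows that $S(n,2)$ is
birational to
\[
\eta^2=\xi^3+z^n\xi-z^n.
\]
With $j=\lfloor n/6\rfloor$, the substitution $(\xi,\eta,z)=(t^{2j}x,t^{3j}y,t)$
gives the equation of $X_n$ for $n=9,11,13,19$. Let $\zeta$ be a primitive $n$-th
root of unity. The automorphism $z\mapsto\zeta z$ multiplies the regular 2-form
$z^j\,dz\wedge d\xi/\eta$ by $\zeta^{j+1}$, which is primitive in all four cases.

For $n=17$, the monomial substitution
\[
a=t^{28}x/y^6,\qquad b=t^{21}/y^4,\qquad z=t^5/y
\]
is birational (note that $t=b/z^4$) and satisfies
\[
(b^4:z^{17}:a^3:ab^3)=(y^2:ty:x^3:t^7x).
\]
Thus $X_{17}$ is birational to $S(17,3)$. It has the automorphism
$(x,y,t)\mapsto(\zeta^2x,\zeta^3y,\zeta^3t)$, which multiplies the regular 2-form
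by $\zeta^2$.

Under condition (U), some power of $p$ is congruent to $u$ modulo $n$, and
condition (Z) says that $p\equiv u^{\pm1}$. Hence Proposition \ref{prop:cyclic}
gives the parametrizations claimed for these five surfaces.

It remains to compute the Artin invariants under (U). Let $2m$ be the order of
$(\bbZ/n\bbZ)^\times$. By Lemma \ref{lem:special}, $\sigma$ is an odd multiple of
$m$. For $n\geq11$, the bound $\sigma\leq10$ forces $\sigma=m$. The surface $X_9$
has fibres of types $\mathrm{I}_0^*$ and $\mathrm{III}^*$, so (b) applied to
$U+D_4+E_7$ gives $\sigma\leq4$, whence $\sigma=3$. Applying Lemma
\ref{lem:special} once more, we obtain:

\begin{corollary}\label{cor:special}
If $n\in\{9,11,13,17,19\}$ and $p$ is a primitive root modulo $n$, then $X_n$ is
special.
\end{corollary}

\subsection{Artin invariant $\sigma=4$}

Here we use a semidihedral group. (For K3 surfaces built from Dickson polynomials,
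compare \cite{vGS}.) Let $\zeta$ be a primitive $32$nd root of unity and consider
\[
C:\ v^2=x(x^{16}+1),\qquad r(x,v)=(\zeta^2x,\zeta v),\qquad
\iota(x,v)=(1/x,v/x^9).
\]
Then $\iota^2=1$ and $\iota r\iota=r^{15}$. For odd $u$, put
\[
Z_u=(C\times C)/\langle r\times r^u,\ \iota\times\iota\rangle .
\]
The map $\id\times\iota$ and the exchange of the factors give
$Z_u\cong Z_{15u}\cong Z_{1/u}$, with indices modulo $32$. In particular,
$Z_3\cong Z_5\cong Z_{11}\cong Z_{13}$. The Frobenius morphism $F$ of $C$ commutes
with $\iota$ and satisfies $Fr=r^pF$. So $\id\times F$ induces a purely inseparable
morphism $Z_u\to Z_{pu}$ of degree $p$. The group
\[
\Gamma=(\bbZ/32\bbZ)^\times/\langle15\rangle
\]
is cyclic of order $8$, and $p$ generates it exactly when $p\equiv\pm3$ mod $8$.
Therefore the parametrizations of $X_{32}$ follow from the next lemma.

\begin{lemma}
$Z_1$ is rational, and $Z_3$ is birational to $X_{32}$.
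\end{lemma}

\begin{proof}
Write $(x',v')$ for the coordinates on the second factor and $T=x^{16}$. The
invariant field of $r\times r$ is generated by $T$, $s=x'/x$ and $w=vv'/x$, with
$w^2=s(T+1)(s^{16}T+1)$. This is a conic over $k(s)$ with a rational point. Hence
$Z_1$ is separably unirational, so it is rational by Castelnuovo's criterion.

The invariant field of $r\times r^3$ is generated by $T$, $s=x'/x^3$ and
$w=vv'/x^2$, with
\begin{equation}\label{eq:E}
w^2=s(T+1)(s^{16}T^3+1).
\end{equation}
On it, $\iota\times\iota$ acts by $(s,T,w)\mapsto(1/s,\,1/T,\,w/(T^2s^9))$. The
functions
\[
t=s+\frac1s,\qquad \xi=\frac{s^8T+s^{-8}}{T+1},\qquad
\eta=\frac{(s^{-8}-s^8)(s-1)\,w}{s^5(T+1)^2}
\]
are invariant, and together with $s$ they generate $k(s,T,w)$. So they generate
$k(Z_3)$. The identity
\[
\xi^3-3\xi+s^8+s^{-8}=(s^{-8}-s^8)^2\,\frac{s^8T^3+s^{-8}}{(T+1)^3}
\]
turns \eqref{eq:E} into $\eta^2=(t-2)(\xi^3-3\xi+D_8(t))$.
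\end{proof}

Finally let $p\equiv\pm3$ mod $8$; we show that $\sigma=4$. Up to a constant, the
discriminant of $X_{32}$ is $(t-2)^6(D_8(t)^2-4)$. The reducible fibres are one of
type $\mathrm{I}_1^*$ and seven of type $\mathrm{I}_2$. The trivial lattice
$U+D_5+A_1^7$ has rank $14$ and discriminant prime to $p$, so $\sigma\leq4$ by (b).
Moreover, $A$ is the discriminant group of $M\otimes\bbZ_p$, where $M$ is the
Mordell--Weil group with its height pairing.

Regard \eqref{eq:E} as an elliptic curve over $k(s)$ with origin $(T,w)=(-1,0)$ and
Mordell--Weil group $M'$. The involution $\iota'=\iota\times\iota$ and the
automorphism $h:(s,T,w)\mapsto(\zeta^2s,T,\zeta w)$ preserve the zero section, so
they act on $M'$ by isometries. We have $M=(M')^{\iota'}$, with heights scaled by
$2$, and
\[
h^{16}=-1,\qquad \iota'h\iota'=h^{15}=-h^{-1}.
\]
Hence $\theta=h-h^{-1}$ preserves $M$. Being skew-adjoint, it acts on $A$. There it
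is killed by the polynomial in $\bbF_p[X]$ with roots $\zeta^a-\zeta^{-a}$
$(a\in\Gamma)$. These eight roots are distinct, because
\[
(\zeta^a-\zeta^{-a})-(\zeta^b-\zeta^{-b})=(\zeta^a-\zeta^b)(1+\zeta^{-a-b}),
\]
and Frobenius permutes them transitively. Thus $A$ is a non-zero vector space over
$\bbF_{p^8}$, and $\sigma=4$. Theorem \ref{thm2} is proved. \qed

\section{Proof of Theorem \ref{thm3}}\label{s:pf3}

Throughout this section, $p\equiv-1$ mod $3$, and $\omega$ denotes a primitive cube
root of unity. The elliptic curve of j-invariant zero is supersingular. Its
endomorphism ring is a maximal order in the quaternion algebra of discriminant $p$,
with unit group $\langle-\omega\rangle$. Let $H$ be this order with the form
$-\mathrm{tr}(x\bar y)$. It is an even negative definite lattice whose roots are
the six units. Write $H\otimes\bbZ_p=\bbZ_p[\omega][\Pi]$ with $\Pi^2=p$ and
$\Pi\omega=\bar\omega\Pi$. Then $H^\vee/H=\bbF_{p^2}\Pi^{-1}$, and conjugation by
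$\omega$ acts on this group as multiplication by $\omega^2$.

Consider the even negative definite lattices of rank $20$
\[
L_3=E_8+H^3,\quad L_5=H^5,\quad L_7=E_8(p)+H^3,\quad L_9=E_8(p)^2+H.
\]
The discriminant group $A(L_\sigma)$ is $\bbF_p^{\,2\sigma}$. Define an isometry
$\rho$ of order $3$ on $L_\sigma$ as the identity on $E_8$, an isometry of order $3$
without non-zero fixed vectors on $E_8(p)$, and conjugation by $\omega$ on $H$. Then
$\rho$ fixes every root of $L_\sigma$, and $\rho^2+\rho+1=0$ on $A(L_\sigma)$.

\begin{lemma}\label{lem:conj}
Let $B$ be a non-degenerate quadratic space of dimension $2\sigma$ over $\bbF_p$
with an isometry $\gamma$ such that $\gamma^2+\gamma+1=0$. Then
$(B,\gamma)\cong(A(L_\sigma),\rho)$.
\end{lemma}

\begin{proof}
We have $\bbF_p[\gamma]=\bbF_{p^2}$, and the form on $B$ is the trace of a
non-degenerate hermitian form of rank $\sigma$ over this field. Any two such
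hermitian forms are isomorphic.
\end{proof}

\begin{proposition}\label{prop:j=0}
Let $J$ be an elliptic K3 surface with $\NS(J)=U+L_\sigma$ and fibre class
$f\in U$. If $\rho$ preserves $K(J)$, then the fibration has a section and
j-invariant zero.
\end{proposition}

\begin{proof}
Extend $\rho$ by the identity on $U$. It fixes $f$ and all roots in
$f^\perp=\bbZ f+L_\sigma$, hence the classes of all fibre components. There is a
root in $U$ of degree one on $f$. By Riemann--Roch, it is the sum of a section $O$
and a vertical divisor. So $\rho$ fixes $O$ as well. The span of $O$ and the fibre
components contains a relatively ample class, and therefore an ample class. By (d),
$\rho$ comes from an automorphism $\tau$ of order $3$ which preserves the fibration,
the section $O$ and each reducible fibre.

We claim that $\tau$ acts trivially on the base. For $\sigma\leq7$, the root system
of $L_\sigma$ has at least three irreducible components. So there are at least three
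reducible fibres, and the claim follows. For $\sigma=9$, the invariant lattice
$U+\bbZ[\omega]$ has rank $4$, and the Lefschetz number of $\tau$ is $2+4-9=-3$.
Since $p\neq3$, this is the Euler number of the smooth fixed locus. Hence $\tau$
fixes a curve of genus at least $2$ pointwise. This curve dominates the base, which
proves the claim.

Thus $\tau$ is an automorphism of order $3$ of the generic fibre fixing the origin,
and $j=0$.
\end{proof}

\subsection{Odd Artin invariant}

Let $X$ be special of Artin invariant $\sigma$. Define $\gamma$ on $A\otimes k$ by
\[
\gamma(e_i)=\omega^{(-1)^i}e_i.
\]
Since $\omega^p=\omega^{-1}$, it commutes with $\varphi$ and so descends to $A$.
Since $\sigma$ is odd, it is an isometry by \eqref{eq:special}. Evidently it
preserves $K$. By (a) and Lemma \ref{lem:conj}, there is an isometry
$N\cong U+L_\sigma$ under which $\rho$ induces $\gamma$. Composing it with $\pm1$
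and reflections in roots, which act on $A$ as $\pm1$, we may assume that a primitive
isotropic vector $f\in U$ is nef. Then $f$ is the class of an elliptic fibration, and
Proposition \ref{prop:j=0} gives the first claim of Theorem \ref{thm3} with $J=X$.

\subsection{Even Artin invariant}

We need the following description of Jacobian fibrations, due to Bragg and
Lieblich.

\begin{theorem}[{\cite[\S\S4--5]{BL1}, see also \cite{BY}}]\label{thm:BL}
Let $X$ be an elliptic supersingular K3 surface with fibre class $f$, and let $J$ be
its Jacobian. There is an isometry $\NS(J)\cong U+f^\perp/\bbZ f$, taking the fibre
class of $J$ into $U$, which extends to an isomorphism
\[
\HH^2_{\cris}(J/W)\cong(U\otimes W)\oplus
\{x\in\HH^2_{\cris}(X/W)\mid x.f=0\}/Wf.
\]
\end{theorem}

In the language of these references, $J$ is a moduli space of sheaves on $X$ whose
Mukai vector is $\mathbf v=(0,f,0)$ up to twisting by a line bundle. The twisted
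universal sheaf induces compatible isometries of extended N\'eron--Severi lattices
and twisted K3 crystals, and the statement is obtained by passing to
$\mathbf v^\perp/\mathbf v$.

Now let $X$ be special of even Artin invariant $s=\sigma+1$. The main step is to
choose the fibre class correctly modulo $p$.

\begin{lemma}\label{lem:v}
There are an isotropic vector $0\neq v\in A$ and an isometry $\gamma$ of
$B=v^\perp/\bbF_pv$ with $\gamma^2+\gamma+1=0$ which preserves the image $K'$ of
$K\cap v^\perp$ in $B\otimes k$. Moreover, $\dim K'\leq\sigma$.
\end{lemma}

\begin{proof}
Choose $\nu\in\bbF_{p^2}^\times$ with $\nu^p=-\nu$. As $s$ is even,
$\nu\in\bbF_{p^s}$, so $\nu=c^{1+p^s}$ for some $c\in\bbF_{p^{2s}}$. With indices
modulo $2s$, put
\[
e_i'=c^{-p^{i+s}}e_i,\qquad v=\sum_i c^{p^i}e_i=\nu\sum_i(-1)^ie_i'.
\]
Then $\varphi(v)=v$, so $v\in A$. Moreover $\varphi(e'_i)=e'_{i+1}$ and
\[
\langle e_i',v\rangle=1,\qquad \langle e_i',e_{i+s}'\rangle=(-1)^i/\nu,
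\]
while all other products of the $e_i'$ vanish. In particular,
$\langle v,v\rangle=0$. The vectors $y_i=e'_{i+1}-e'_i$ span $v^\perp\otimes k$, and
$y_0,\dots,y_{s-2}$ span $K\cap v^\perp$. If $i\equiv j$ mod $2$, then, $s$ being
even,
\[
\langle y_i,y_j\rangle=\langle e'_{i+1},e'_{j+1}\rangle+\langle e'_i,e'_j\rangle=0.
\]
Let $V_0,V_1\subset B\otimes k$ be spanned by the images of the $y_i$ with even,
resp.\ odd index. These subspaces are totally isotropic and together span the
non-degenerate space $B\otimes k$, so they are complementary. They are exchanged by
$\varphi$. Let $\gamma$ be $\omega$ on $V_0$ and $\omega^{-1}$ on $V_1$. This is an
isometry commuting with $\varphi$, and it preserves $K'$ because it multiplies the
image of each $y_i$ by a scalar.
\end{proof}

Write $A$ as the orthogonal sum of a hyperbolic plane containing $v$ and a copy of
$B$. By (a) and Lemma \ref{lem:conj}, there is an isometry
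\[
N\cong U(p)+L_\sigma
\]
such that $v$ is the class of $f/p$ for a primitive isotropic vector $f\in U(p)$, and
$\rho$ induces $\gamma$ on $B=A(L_\sigma)$. As before, we may assume that $f$ is nef,
at the expense of changing the sign of $v$. Let $J$ be the Jacobian of the resulting
elliptic fibration. By Theorem \ref{thm:BL}, we have $\NS(J)=U+L_\sigma$ and
$K(J)\subseteq K'$. Since $\dim K(J)=\sigma$, equality holds. So $\rho$ preserves
$K(J)$, and $J$ has j-invariant zero by Proposition \ref{prop:j=0}.

\subsection{Torsors}\label{ss:torsors}

It remains to prove the last claim of Theorem \ref{thm3}. The Tate--Shafarevich group
of $J$ equals $\mathrm{Br}(J)$, which is a quotient of the additive group of $k$ by a
finite subgroup. Each non-zero class $\alpha$ defines a supersingular K3 surface
$J_\alpha$ of Artin invariant $\sigma+1$ (\cite[\S4]{Artin}, see also
\cite[\S2]{Zou}). In the even case, $X$ is one of them. Since $p\alpha=0$, there is a
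rational map
\[
J_\alpha\dashrightarrow J
\]
which on the geometric generic fibre is multiplication by $p$, up to a translation.
This fibre is supersingular, so the map is purely inseparable of degree $p^2$.

Finally, a K3 surface has finitely many elliptic fibrations up to automorphisms
\cite{LM}. Each fibration arises from finitely many $\alpha$, since the automorphisms
of $J$ preserving the fibration and the zero section fix the nef and big class $2f+O$
and thus form a finite group. Hence the $J_\alpha$ fall into infinitely many
isomorphism classes. \qed

\begin{corollary}
If $p\equiv-1$ {\rm mod} $3$, then the special K3 surface of Artin invariant $10$ is
unirational.
\end{corollary}

\begin{proof}
It is inseparably equivalent to a K3 surface of Artin invariant $9$, which is
unirational by \cite[Thm.~A]{Zou}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

A primitive root modulo $9$ is congruent to $-1$ modulo $3$. So all K3 surfaces with
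$\sigma\leq2$ are Zariski by \cite{KS1}, and those with $\sigma=2$ have one modulus.
By Theorem \ref{thm2} and Corollary \ref{cor:special}, the surfaces
\[
X_9,\quad X_{11},\quad X_{17},\quad X_{19}
\]
are purely inseparably unirational and special, of Artin invariants $3,5,8,9$. Apply
Theorem \ref{thm3} to them with $\sigma=3,5,7,9$, respectively. This gives a purely
inseparably unirational K3 surface for each of these four Artin invariants, and
infinitely many for each of $4,6,8,10$. \qed

\begin{remark}
Let $p\equiv-1$ mod $3$. If $p\equiv3,6$ mod $17$, then
$\bbP^2\dashrightarrow X_{17}\dashrightarrow J$ is a parametrization of degree $p^3$ in
Artin invariant $7$. If $p\equiv2,10$ mod $19$ and $J=X_{19}$, then
$J_\alpha\dashrightarrow J\dashrightarrow\bbP^2$ has degree $p^3$. Hence
$k(J_\alpha)\subset k(\bbP^2)^{1/p^3}$ gives a parametrization of degree $p^3$ in Artin
invariant $10$. The first characteristic where this applies is $p=29$.
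\end{remark}

\section{The K3 surface of Artin invariant 1}

This section proves Theorem \ref{thm4}. The K3 surface with $\sigma=1$ is unique; it
is the Kummer surface of $E\times E$ for a supersingular elliptic curve $E$
\cite{Ogus1}. By a theorem of Oort, every other supersingular abelian surface is a
quotient $(E\times E)/\alpha_p$ (cf.\ \cite[\S\S2,4]{KS1}). So the second claim follows
from the first. In view of \cite{KS1}, we may assume that $p\equiv1$ mod $12$. Then
\[
p\equiv\pm2 \bmod 5,\quad\text{or}\quad p\equiv5\bmod 8,\quad\text{or}\quad
p\equiv3,5,6\bmod 7.
\]

\subsection{Abelian surfaces with automorphism of order 5 or 8}

In the first two cases we use generalized Kummer surfaces in the sense of \cite{K}.
Let $n=5$, resp.\ $n=8$, and let $\zeta$ be a primitive $n$-th root of unity. Let $Y$
be the Jacobian of $v^2=x^5+1$, resp.\ $v^2=x(x^4+1)$, with the automorphism $r$
induced by $(\zeta x,v)$, resp.\ $(\zeta^2x,\zeta v)$. The eigenvalues of $r$ on regular
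1-forms are $\zeta^i$ for $i\in\Phi$, where $\Phi=\{1,2\}$, resp.\ $\Phi=\{1,3\}$.

The quotient $Y/\langle r\rangle$ is rational by Castelnuovo's criterion. Indeed, $r$
has no invariants on $\HH^1(Y,\mathcal O_Y)$. For $n=5$, there is no invariant
bicanonical form. For $n=8$, the bicanonical form acquires a pole on the resolution of
the non-canonical singularity $\frac18(1,3)$ at the origin.

The Dieudonn\'e module $M=\HH^1_{\cris}(Y/W)$ is the sum of rank one eigenspaces $M_i$
for $i\in(\bbZ/n\bbZ)^\times$. We have $FM_i=pM_{pi}$ for $i\in\Phi$, and
$FM_i=M_{pi}$ otherwise. Take
\[
i=2 \ \ (n=5,\ p\equiv2),\qquad i=1\ \ (n=5,\ p\equiv3),\qquad i=3\ \ (n=8).
\]
Then $i\in\Phi$ and $pi\notin\Phi$, so replacing $M_{pi}$ by $pM_{pi}$ gives a
Dieudonn\'e submodule. It corresponds to an $r$-equivariant isogeny
$Y\to Y'=Y/\alpha_p$. The set $\Phi'$ attached to $Y'$ arises from $\Phi$ by replacing
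$i$ with $pi$; it is $\{1,4\}$, $\{2,3\}$, $\{1,7\}$ in the three cases. Hence $r$ is
symplectic on $Y'$ and has no invariants on $\HH^1(Y',\mathcal O_{Y'})$. The minimal
resolution of $Y'/\langle r\rangle$ is therefore a K3 surface, and it is Zariski by
construction.

For $n=5$, there are $\deg(1-r)=5$ fixed points, giving the singularities $5A_4$. For
$n=8$, the automorphisms $r,r^2,r^4$ have $2,4,16$ fixed points, giving
$2A_7+A_3+3A_1$. Both root lattices have rank $20$ and discriminant prime to $p$, so
$\sigma=1$ by (b).

\subsection{The Klein quartic}

Let $p\equiv3,5,6$ mod $7$. Consider the Klein quartic $C$ over $\bbF_p$ and its group
$G\cong\mathrm{PSL}_2(\bbF_7)$ of automorphisms over $k$. Define an automorphism
$\theta$ of $G$ by $Fg=\theta(g)F$. A diagonal element $r$ of order $7$ satisfies
$\theta(r)=r^p$. Put
\[
Z=(C\times C)/\{g\times\theta(g)\mid g\in G\}.
\]
Since $C\to C/\langle r\rangle$ is the covering $z^7=x/(1-x)^3$, the surface
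$(C\times C)/\langle r\times r\rangle$ is rational by Lemma \ref{lem:rational}. By
Castelnuovo's criterion, so is the quotient by the diagonal action of $G$. Using
$\id\times F$, we see that $Z$ is a Zariski surface. We shall show that it is
birational to a K3 surface.

The non-trivial stabilizers on $C$ have orders $2,3,7$. They have $4,2,3$ fixed
points and normalizers of orders $8,6,21$. The rotation numbers are $1,2$ for order
$3$, and they form a coset of $\{1,2,4\}$ for order $7$. As $p$ is not a square modulo
$7$, the singularities of $Z$ are
\[
4A_1,\quad A_2,\quad A_6,\quad \tfrac13(1,1),\quad 2\times\tfrac17(1,3).
\]
The minimal resolution $\pi:\tilde Z\to Z$ has $19$ exceptional curves. Above the last
three points they form chains with self-intersections $(-3)$ and twice $(-3,-2,-2)$;
the $(-3)$-curves have discrepancies $-\frac13,-\frac37,-\frac37$. We find
\[
K_Z^2=\tfrac{32}{168}=\tfrac4{21},\qquad
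K_{\tilde Z}^2=\tfrac4{21}-\tfrac13-\tfrac67=-1,
\]
\[
e(\tilde Z)=\tfrac{16}{168}+4\cdot\tfrac12+2\cdot\tfrac23+3\cdot\tfrac67+19=25.
\]
Thus $\chi(\mathcal O_{\tilde Z})=2$. So $\tilde Z$ carries a regular 2-form
$\Omega\neq0$, and it contains a $(-1)$-curve $E$.

We claim that $\Omega$ does not vanish along any curve in the three chains. Its
pull-back to $C\times C$ is an invariant tensor in $V\otimes V$, where
$V=\HH^0(C,\Omega^1_C)$. This tensor is non-degenerate because $V$ is irreducible.
Hence its zero divisor cuts out a canonical divisor on each fibre of either projection.
These divisors have multiplicities at most $3$, as $C$ has no hyperflexes. Above one of
the three points, write the form as $\psi\,dx\wedge dy$, where $x,y$ are parameters on
the two factors with weights $(1,1)$, resp.\ $(1,3)$. By invariance, the order of
$\psi(0,y)$ is $1$ modulo $3$, resp.\ modulo $7$. So the monomial $y$ occurs in $\psi$.
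The exceptional curves correspond to the monomial valuations $w=\frac13(1,1)$, resp.\
$\frac17(1,3),\frac17(3,2),\frac17(5,1)$. The order of $\Omega$ along each of them is
\[
w(\psi xy)-1\leq w(xy^2)-1=0,
\]
as claimed.

Write $\mathrm{div}(\Omega)=D+R$, where $D$ has no $\pi$-exceptional components and $R$
lies above the rational double points. By adjunction, $D$ meets each $(-3)$-curve once
and misses the other curves of the three chains. Since $K_{\tilde Z}.E<0$, the curve
$E$ is a component of $D$. As $K_Z$ is ample,
\[
0<\pi^*K_Z.E=-1+\tfrac13a+\tfrac37b\qquad\text{with } a\in\{0,1\},\ b\in\{0,1,2\}.
\]
This forces $(a,b)=(1,2)$, so $\pi^*K_Z.E=\frac4{21}=\pi^*K_Z.D$ and $D=E$. Now
$K_{\tilde Z}.E=-1$ gives $R.E=0$, and then $K_{\tilde Z}.R=0$ gives $R^2=0$. Hence
$R=0$. Contracting $E$, we obtain a surface $X$ with trivial canonical bundle and
$\chi(\mathcal O_X)=2$, that is, a K3 surface.

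The $19$ exceptional curves and the fibres of the two maps $\tilde Z\to C/G$ span a
lattice of rank $21$ whose discriminant involves only the primes $2,3,7$. It lies in
$\NS(\tilde Z)=\NS(X)+\bbZ E$, which has rank $23$. As in (b), we conclude that
$\sigma=1$. Theorem \ref{thm4} is proved. \qed

\begin{thebibliography}{99}

\bibitem{Artin} M. Artin, \emph{Supersingular K3 surfaces}, Ann. Sci. \'Ecole Norm.
Sup. (4) {\bf 7} (1974), 543--567.

\bibitem{BL1} D. Bragg, M. Lieblich, \emph{Twistor spaces for supersingular K3
surfaces}, arXiv:1804.07282.

\bibitem{BL2} D. Bragg, M. Lieblich, \emph{Perfect points on genus one curves and
consequences for supersingular K3 surfaces}, arXiv:1904.04803.

\bibitem{BY} D. Bragg, Z. Yang, \emph{Twisted derived equivalences and isogenies
between K3 surfaces in positive characteristic}, Algebra Number Theory {\bf 17} (2023).

\bibitem{vGS} B. van Geemen, M. Sch\"utt, \emph{On families of K3 surfaces with real
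multiplication}, arXiv:2310.05196.

\bibitem{Jang} J. Jang, \emph{The non-symplectic index of supersingular K3 surfaces},
arXiv:1702.02290.

\bibitem{K} T. Katsura, \emph{Generalized Kummer surfaces and their unirationality in
characteristic $p$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 34} (1987), 1--41.

\bibitem{KS1} T. Katsura, M. Sch\"utt, \emph{Zariski K3 surfaces}, arXiv:1710.08661.

\bibitem{KS2} T. Katsura, M. Sch\"utt, \emph{K3 surfaces with 9 cusps in
characteristic $p$}, arXiv:1902.01579.

\bibitem{Kondo} S. Kond\=o, \emph{Automorphisms of algebraic K3 surfaces which act
trivially on Picard groups}, J. Math. Soc. Japan {\bf 44} (1992), 75--98.

\bibitem{LM} M. Lieblich, D. Maulik, \emph{A note on the cone conjecture for K3
surfaces in positive characteristic}, Math. Res. Lett. {\bf 25} (2018), 1879--1891.

\bibitem{Liedtke} C. Liedtke, \emph{Supersingular K3 surfaces are unirational},
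Invent. Math. {\bf 200} (2015), 979--1014.

\bibitem{Nikulin} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of
their applications}, Math. USSR Izv. {\bf 14} (1980), 103--167.

\bibitem{Nygaard} N. O. Nygaard, \emph{Higher de Rham--Witt complexes of supersingular
K3 surfaces}, Compositio Math. {\bf 42} (1980), 245--271.

\bibitem{Ogus1} A. Ogus, \emph{Supersingular K3 crystals}, Ast\'erisque {\bf 64}
(1979), 3--86.

\bibitem{Ogus2} A. Ogus, \emph{A crystalline Torelli theorem for supersingular K3
surfaces}, in: Arithmetic and Geometry II, Progr. Math. {\bf 36} (1983), 361--394.

\bibitem{PS} D. T. Pho, I. Shimada, \emph{Unirationality of certain supersingular K3
surfaces in characteristic 5}, Manuscripta Math. {\bf 121} (2006), 425--435.

\bibitem{RS} A. N. Rudakov, I. R. Shafarevich, \emph{Surfaces of type K3 over fields
of finite characteristic}, J. Soviet Math. {\bf 22} (1983), 1476--1533.

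\bibitem{SS} M. Sch\"utt, T. Shioda, \emph{Elliptic surfaces}, Adv. Stud. Pure Math.
{\bf 60} (2010), 51--160.

\bibitem{Shioda1} T. Shioda, \emph{An example of unirational surfaces in
characteristic $p$}, Math. Ann. {\bf 211} (1974), 233--236.

\bibitem{Shioda2} T. Shioda, \emph{Supersingular K3 surfaces with big Artin invariant},
J. Reine Angew. Math. {\bf 381} (1987), 205--210.

\bibitem{Zou} H. Zou, \emph{Rational multisections and unirationality of supersingular
K3 surfaces}, arXiv:2611.26115.

\end{thebibliography}
\end{document}
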